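\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Tors}{\operatorname{Tors}}

\begin{document}

\begin{abstract}
Let $M(r,D)$ be the moduli space of stable trace-free Higgs bundles of rank $r$ and fixed determinant of degree prime to $r$, over a compact Riemann surface of genus $g\geq 2$. We prove that its integral cohomology has $p$-torsion if and only if $p$ divides $r$, $r\geq 3$ and $(g,r)\neq(2,3)$, and that the same is true of its complex $K$-theory. This disproves the assertion of Groechenig--Shen that these groups are always torsion-free. The torsion is large: for odd $r\geq5$ there are classes of order $r^{g-1}$. In rank three we give a presentation of the whole torsion subgroup. The classes come from abelian covers of products of symmetric products of the surface.
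\end{abstract}

\title[Torsion in the moduli space of Higgs bundles]{Covers of symmetric products and torsion in the moduli space of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moduli spaces of Higgs bundles, symmetric products of a curve, integral cohomology, $K$-theory, torsion}
\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus $g\geq2$, with canonical bundle $K$, and coprime integers $r\geq2$ and $d$. We write $M(r,d)$ for the moduli space of stable Higgs bundles $(E,\Phi:E\to E\otimes K)$ of rank $r$ and degree $d$. Given a divisor $D$ of degree $d$, the conditions $\det E\cong\OO(D)$ and $\operatorname{tr}\Phi=0$ cut out a smooth subvariety $M(r,D)$ of complex dimension $2\delta$, where
$$\delta=(r^2-1)(g-1).$$
It is diffeomorphic to the twisted $SL_r(\C)$ character variety of $X$ \cite{H,Si}.

The rational Betti numbers of $M(r,D)$ were found by Hitchin \cite{H} for $r=2$ and by Gothen \cite{G} for $r=3$. Work of Schiffmann \cite{S} and Mellit \cite{Me}, together with topological mirror symmetry \cite{HT,GWZ}, has since dealt with arbitrary rank. Finite coefficients are harder, because $M(r,D)$ is assembled from covering spaces whose degree is a power of $r$. Baird \cite{B1} met this difficulty when computing the mod 2 Betti numbers of the real locus of $M(2,D)$ over a real curve. He showed that for the covers of a single real symmetric product which arise there, the mod 2 Betti numbers follow the pattern familiar from characteristic zero. He also showed that $H^*(M(2,D);\Z)$ is torsion-free (unpublished, see \cite{GS}). Groechenig and Shen \cite[Theorem 1.1(b)]{GS} then stated, as part of their work on mirror symmetry in $K$-theory, that $H^*(M(r,D);\Z)$ and $KU^*(M(r,D))$ are torsion-free in every rank.

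We show that this statement is false in almost every case, and we determine exactly when it fails. By Theorem \ref{main}, each of $H^*(M(r,D);\Z)$ and $KU^*(M(r,D))$ has $p$-torsion if and only if
$$p\mid r,\qquad r\geq3,\qquad (g,r)\neq(2,3).$$
Theorem \ref{size} exhibits large torsion subgroups. For example,
$$(\Z/5)^5\subseteq H^{46}(M(5,D);\Z)\ \text{ if } g=2,\qquad (\Z/9)^{14}\subseteq H^{29}(M(3,D);\Z)\ \text{ if }g=3,$$
and for fixed $r\geq 3$ both the exponent and the number of generators grow exponentially with $g$. Theorem \ref{rankthree} describes all of the torsion in rank three. For $r\geq4$ we find the torsion primes, but not the full torsion subgroup.

\subsection{Outline of the proof}\label{outline}

The group $\C^*$ acts on $M(r,D)$ by rescaling $\Phi$, and the fixed locus has finitely many components $F$, all smooth and projective. Following Frankel \cite{F} and Hitchin \cite{H}, we reduce to these components. For $h^*=H^*(-;\Z)$ or $h^*=KU^*$ there is an isomorphism of groups (Lemma \ref{split})
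\begin{equation}\label{frankel}
h^n(M(r,D))\cong\bigoplus_F h^{n-2d_F}(F),\qquad d_F=\delta-\dim_\C F.
\end{equation}

At a fixed point, $E$ is a direct sum of subbundles, each of which is mapped by $\Phi$ into the previous one twisted by $K$ \cite{Si}. The list of their ranks is the \emph{type} of the component. In type $(1,\dots,1)$ we have $E=L_1\oplus\dots\oplus L_r$, and $\Phi$ consists of non-zero maps $L_{i+1}\to L_i\otimes K$, vanishing on divisors $D_i$ of degree $m_i$. Then
$$\det E\cong L_r^{\,r}\otimes K^{-r(r-1)/2}\otimes\OO(D_1+2D_2+\dots+(r-1)D_{r-1}).$$
The invariant subbundles are $L_1\oplus\dots\oplus L_j$, and $\deg L_{i+1}-\deg L_i=2g-2-m_i$. So the components $F_\mm$ of this type are indexed by the tuples $\mm=(m_1,\dots,m_{r-1})$ of non-negative integers such that
\begin{equation}\label{conditions}
\sum_i i\,m_i\equiv d \pmod r,\qquad \sum_i\min(i,j)\big(r-\max(i,j)\big)(2g-2-m_i)>0
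\end{equation}
for $j=1,\dots,r-1$ (compare \cite[\S10]{HT}). The inequalities hold whenever all $m_i<2g-2$. If $J$ denotes the Jacobian and $aj$ the Abel--Jacobi map, then $F_\mm$ is the pull-back
\begin{equation}\label{pullback}
\vcenter{\xymatrix@C=4em{F_\mm\ar[r]\ar[d]&J\ar[d]^{y\mapsto ry}\\ \prod_i SP^{m_i}(X)\ar[r]^-{\sum i\cdot aj(D_i)}&J.}}
\end{equation}
We call $i$ the \emph{weight} of the factor $SP^{m_i}(X)$.

If only one $m_i$ is positive, the Lefschetz hyperplane theorem shows that $F_\mm$ has no torsion. This is what happens in rank two. The argument of \cite{GS} reduces the general case to finite covers of this kind, but such covers can have torsion once there are two factors. In the cover of $X\times SP^b(X)$, some of Macdonald's relations for $SP^b(X)$ become divisible by $r^b$, and dividing them produces torsion classes. After reviewing symmetric products in \S\ref{sym}, we carry this out in \S\ref{covers}. In \S\ref{chains} we use the recursion of Garc\'ia-Prada, Heinloth and Schmitt \cite{GH,GHS} to rule out torsion at primes not dividing $r$. The results are assembled in \S\ref{moduli}.

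\section{Topology of symmetric products}\label{sym}

Cohomology has integer coefficients unless others are shown, and $P_t^{\F}$ denotes the Poincar\'e polynomial over a field $\F$. We abbreviate $SP^m=SP^m(X)$. A base point $x_0\in X$ identifies every component of the Picard group with $J$ and gives inclusions $SP^m\subset SP^{m+1}$, compatible with $aj$, whose union is $SP^\infty$. Put
$$H=H_1(X)=\pi_1(J),\qquad V=H^1(X)=H^1(J).$$
By the Dold--Thom theorem there is a homotopy equivalence $SP^\infty\simeq J\times\C P^\infty$ with first component $aj$. Hence $H^*(SP^\infty)=\wedge V\otimes\Z[\eta]$ with $\deg\eta=2$. Let $x_1,\dots,x_g,y_1,\dots,y_g$ be a symplectic basis of $V$.

\begin{thm}[Macdonald \cite{M}]\label{macdonald}
The ring $H^*(SP^m)$ is torsion-free, and the restriction $\wedge V\otimes\Z[\eta]\to H^*(SP^m)$ is onto. Its kernel $\mathcal I_m$ is generated by the elements
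$$\eta^q\prod_{i\in A}x_i\prod_{i\in B}y_i\prod_{i\in C}(x_iy_i-\eta),$$
where $A,B,C\subseteq\{1,\dots,g\}$ are disjoint and $|A|+|B|+2|C|+q=m+1$. In particular $\mathcal I_m$ vanishes in degrees at most $m$.
\end{thm}

The divisor $SP^m\subset SP^{m+1}$ is smooth and ample, so the Lefschetz hyperplane theorem gives the following.

\begin{lem}\label{cells}
Up to homotopy, $SP^\infty$ is obtained from $SP^m$ by attaching cells of dimension at least $m+1$.
\end{lem}

Let $P^{b+1}\subseteq\wedge^{b+1}V$ be the lattice of \emph{primitive} classes, that is, the kernel of the contraction $\wedge^{b+1}V\to\wedge^{b-1}V$ with the intersection form. It is saturated, and for $1\leq b\leq g-1$ it has rank
$$N_b=\binom{2g}{b+1}-\binom{2g}{b-1}>0.$$

\begin{lem}\label{primitive}
$P^{b+1}\subseteq\mathcal I_b$.
\end{lem}

\begin{proof}
Since $H^*(SP^b)$ is torsion-free, it injects into $H^*(X^b)$. Every K\"unneth component of degree $b+1$ involves $H^2(X)$ in at least one of the $b$ factors. For a class pulled back from $\xi\in\wedge^{b+1}V$, such a component is a linear function of the contraction of $\xi$.
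\end{proof}

\section{Abel--Jacobi maps and covering spaces}\label{covers}

For a map $f:Z\to J$, put
$$\tilde Z=\{(z,y)\in Z\times J\ :\ f(z)=ry\}.$$
When $Z$ is connected, this covering space depends only on the induced homomorphism $\pi_1(Z)\to H/rH$. It does not change if that homomorphism is multiplied by a unit modulo $r$.

\subsection{Two symmetric products}

Fix an integer $s$ prime to $r$. For $0\leq a,b\leq\infty$ define
$$Y^{a,b}=\{(D_1,D_2,y)\in SP^a\times SP^b\times J\ :\ aj(D_2)=s\cdot aj(D_1)+ry\}.$$
Every cover of $SP^a\times SP^b$ whose two weights are prime to $r$ has this form, for a suitable $s$.

Let $V'$ be a second copy of $V$, with $v\in V$ corresponding to $v'\in V'$, and let
$$R=\wedge(V\oplus V')\otimes\Z[\eta_1,\eta_2],\qquad \deg\eta_1=\deg\eta_2=2.$$
Define ring homomorphisms $\psi_1,\psi_2:\wedge V\otimes\Z[\eta]\to R$ by
$$\psi_1(v)=v,\qquad\psi_2(v)=sv+rv',\qquad\psi_i(\eta)=\eta_i.$$
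Let $I_1$ and $I_2$ be the ideals generated by $\psi_1(\mathcal I_a)$ and $\psi_2(\mathcal I_b)$, and set
\begin{equation}\label{ring}
A_{a,b}=R/(I_1+I_2).
\end{equation}

\begin{prop}\label{twofactors}
Let $a,b$ be finite. For $j\leq a+b$ the degree $j$ part $A^j_{a,b}$ embeds in $H^j(Y^{a,b})$, and
$$\Tors H^j(Y^{a,b})\cong\Tors A^j_{a,b}\cong\Tors H^{2(a+b)+1-j}(Y^{a,b}).$$
In particular $H^*(Y^{a,b})$ is torsion-free if $a=0$ or $b=0$.
\end{prop}

\begin{proof}
Using $aj(D_1)$ and $y$ as coordinates, we get homotopy equivalences
$$Y^{\infty,\infty}\simeq J\times J\times(\C P^\infty)^2,\qquad Y^{a,\infty}\simeq SP^a\times J\times\C P^\infty.$$
So $H^*(Y^{\infty,\infty})=R$, and the two projections to $SP^\infty$ induce $\psi_1$ and $\psi_2$. By Theorem \ref{macdonald}, $H^*(Y^{a,\infty})=R/I_1$, and this ring is torsion-free. Because $s$ is prime to $r$, the map $(x,y)\mapsto sx+ry$ is the first coordinate of an automorphism of $J\times J$. The same reasoning therefore shows that $H^*(Y^{\infty,b})=R/I_2$ and that it is torsion-free.

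Put $U=Y^{a,\infty}\cup Y^{\infty,b}$. The pair $(Y^{\infty,\infty},U)$ covers the product of the pairs $(SP^\infty,SP^a)$ and $(SP^\infty,SP^b)$. By Lemma \ref{cells} its homology vanishes in degrees at most $a+b+1$. Thus for $j\leq a+b$ we have $H^j(U)=R^j$, and $H_j(U)$ is free. It follows that $H^{j+1}(U)$ is torsion-free.

The two parts of $U$ meet in $Y^{a,b}$, and the cokernel of $R\to R/I_1\oplus R/I_2$ is $A_{a,b}$. For $j\leq a+b$ the Mayer--Vietoris sequence now reads
$$0\to A^j_{a,b}\to H^j(Y^{a,b})\to H^{j+1}(U).$$
This gives the first isomorphism, and the second is Poincar\'e duality. If $a=0$ then $A_{a,b}$ agrees with $R/I_1$ in degrees at most $b$, and similarly if $b=0$.
\end{proof}

\begin{prop}\label{explicit}
Let $1\leq b\leq g-1$. Each of $H^{b+1}(Y^{1,b})$, $H^{b+2}(Y^{1,b})$ and $KU^{b+1}(Y^{1,b})$ contains a subgroup isomorphic to $(\Z/r^b)^{N_b}$.
\end{prop}

\begin{proof}
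For $a=1$ we have $R/I_1=H^*(X)\otimes\wedge V'\otimes\Z[\eta_2]$. Let $\psi:\wedge V\otimes\Z[\eta]\to R/I_1$ be induced by $\psi_2$. It is injective, because its component along $H^0(X)$ sends $\xi\eta^q$ to $r^{\deg\xi}\xi'\eta_2^q$ for homogeneous $\xi\in\wedge V$. Since $\mathcal I_b$ begins in degree $b+1$,
$$A^{b+1}_{1,b}=(R/I_1)^{b+1}\big/\psi(\mathcal I_b^{\,b+1}).$$

Let $v_1,\dots,v_{2g}$ be a basis of $V$, and let $\iota_i$ be contraction with the $i$th dual basis vector. For $\xi\in\wedge^{b+1}V$, the component of $\psi(\xi)$ along $H^2(X)$ is a multiple of the contraction of $\xi'$ with the intersection form. So for $\xi\in P^{b+1}$ we obtain
\begin{equation}\label{theta}
\psi(\xi)=r^b\,\theta(\xi),\qquad\text{where}\quad\theta(\xi)=r\,\xi'+s\sum_i v_i\cdot\iota_i\xi'.
\end{equation}
By Lemma \ref{primitive}, $\theta$ induces a homomorphism $P^{b+1}/r^bP^{b+1}\to A^{b+1}_{1,b}$. Suppose that $\theta(\xi)=\psi(\zeta)$ for some $\zeta\in\mathcal I_b^{\,b+1}$. Then $\psi(\xi)=\psi(r^b\zeta)$, so $\xi=r^b\zeta$, and $\zeta\in P^{b+1}$ by saturation. The homomorphism is therefore injective, and Proposition \ref{twofactors} gives both claims about cohomology.

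The Chern character identifies $KU^*$ with integral cohomology for both $J$ and $X\times J$. So (\ref{theta}) can be read in $KU^*(X\times J)$, with $\psi$ the pull-back along $(x,y)\mapsto s\cdot aj(x)+ry$. The composite $Y^{1,b}\to X\times J\to J$ factors through $SP^b$. The group $KU^*(SP^b)$ is torsion-free, so $\xi$ vanishes in it by Lemma \ref{primitive}. Hence $\theta$ induces a homomorphism
$$P^{b+1}/r^bP^{b+1}\to KU^{b+1}(Y^{1,b}).$$
The image of $\xi$ has skeletal filtration $b+1$, and is represented in the Atiyah--Hirzebruch spectral sequence by the cohomology class $\theta(\xi)$. Differentials into degree $b+1$ start in degrees at most $b-2$. By Lemma \ref{cells}, all classes in those degrees are restricted from $Y^{1,\infty}$, which has torsion-free cohomology. These differentials therefore vanish, and the homomorphism is injective.
\end{proof}

\begin{remark}
For $b=1$ the torsion can be checked by group theory alone. Put $\pi=\pi_1(X)$, $\Gamma=H/rH$ and $N=\ker(\pi\to\Gamma)$. The five-term exact sequence shows that the torsion subgroup of $N/[\pi,N]$ is $T=H_2(\Gamma)/H_2(\pi)\cong(\Z/r)^{N_1}$. The group $\pi_1(Y^{1,1})$ is an extension of $\Gamma$ by $N\times N$. Its own five-term sequence shows that $H_1(Y^{1,1})$ contains the quotient of $T\oplus T$ by the graph of an automorphism of $T$, and this quotient is again $T$. Torsion of this kind is familiar for surfaces isogenous to a product of curves \cite{BC}.
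\end{remark}

\subsection{Products of curves}

In genus two we need some covers that are not of the form $Y^{a,b}$.

\begin{prop}\label{curves}
Let $B=C\times X$, where $C$ is a compact connected Riemann surface, or let $B=X\times X\times X$. Let $q>1$ be a power of a prime $p$, and let $\phi:\pi_1(B)\to H$ be a homomorphism that maps the fundamental group of each factor onto $H/pH$. Let $Y\to B$ be the associated cover with group $H/qH$. Then $H^*(Y)$ and $KU^*(Y)$ both have $p$-torsion.
\end{prop}

\begin{proof}
Let $k\in\{2,3\}$ be the number of factors. A non-trivial complex character of $H/qH$ is non-trivial on every factor, so its twisted cohomology on $B$ lies in degree $k$. Hence $H^j(Y;\Q)=H^j(B;\Q)$ for $j<k$. Suppose that $H^*(Y)$ has no $p$-torsion. Then for $j<k$ the deck group acts trivially on $H^j(Y;\F_p)$, and this space has the same dimension as $H^j(B;\F_p)$.

Choose a smooth map $f:B\to J$ inducing $\phi$. The map
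$$B\times J\to J,\qquad(z,y)\mapsto qy-f(z),$$
is a fibre bundle with fibre $Y$, and its monodromy is by deck transformations. Put $\Lambda=H^*(J;\F_p)$. In the Serre spectral sequence, $E_2^{i,j}=\Lambda^i\otimes H^j(Y;\F_p)$ for $j<k$. In each total degree below $k$, the $E_2$ page already has the dimension of the abutment. So no non-zero differential starts in total degree below $k$.

We may therefore lift a basis of $H^{<k}(Y;\F_p)$ to $H^*(B\times J;\F_p)$. The resulting map from a free $\Lambda$-module is bijective in degrees below $k$ and injective in degree $k$. Consequently
$$\operatorname{Tor}_1^\Lambda\big(H^*(B\times J;\F_p),\F_p\big)$$
vanishes in degrees at most $k$. Since $p\mid q$, the ring $\Lambda$ acts on $H^*(B;\F_p)\otimes H^*(J;\F_p)$ through the first factor alone. Thus $H^*(B;\F_p)$ is a direct summand of this module, and it too is free over $\Lambda$ in degrees at most $k$. The coefficient of $t^k$ in $P_t^{\F_p}(B)/(1+t)^{2g}$ then counts its generators of degree $k$. But this coefficient equals
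$$2-\binom{2g}{2}\quad\text{if }k=2,\qquad-\frac{4g}{3}(4g^2-3g-4)\quad\text{if }k=3,$$
and both numbers are negative. So $H^*(Y)$ has $p$-torsion.

By Poincar\'e duality, either $H^2(Y)$ has $p$-torsion, or $k=3$ and $H^4(Y)$ has $p$-torsion. In the first case take a line bundle $L$ with $c_1(L)$ of order $p$. The class $[L]-1$ has zero Chern character, so it is torsion, and $c_1$ shows that its order is divisible by $p$. In the second case, $H^4(Y)$ and $H^6(Y)=\Z$ survive in the Atiyah--Hirzebruch spectral sequence, because classes in $H^1(Y)$ come from the circle and all differentials have torsion image. So $KU^0(Y)$ contains an extension of $H^4(Y)$ by $H^6(Y)$. The push-forward $KU^0(Y)\to\Z$ splits this extension.
\end{proof}

\subsection{Covers without torsion}

Call $f:Z\to J$ \emph{elementary with leading weight $\ell$} if $Z=J\times Z_1\times\dots\times Z_n$, each $Z_i$ is $J$ or a finite symmetric product, and
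$$f(y,z_1,\dots,z_n)=\ell y+\sum_i c_i\,aj(z_i)$$
for some integers $c_i$. On a factor $J$, we take $aj$ to be the identity.

\begin{lem}\label{elementary}
If $Z\to J$ is elementary with leading weight $\ell$, then $H^*(\tilde Z)$ has no $p$-torsion for $p\nmid r$. If $\ell$ is prime to $r$, it has no torsion at all.
\end{lem}

\begin{proof}
Let $\F$ be algebraically closed, of characteristic $0$ or $p\nmid r$. Then $H^*(\tilde Z;\F)$ is the sum, over the characters $\chi:H\to\mu_r(\F)$, of tensor products of the cohomology groups of the factors of $Z$ twisted by powers of $\chi$. A non-trivial character has no cohomology on $J$ or on $SP^\infty$. By Lemma \ref{cells} and Poincar\'e duality, its cohomology on $SP^m$ lies in degree $m$, so its dimension is fixed by the Euler characteristic. The untwisted Betti numbers do not depend on $\F$ either, by Theorem \ref{macdonald}. So $\tilde Z$ has the same Betti numbers in both characteristics.

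If $\ell$ is prime to $r$, then $(y,y')\mapsto\ell y-ry'$ is the first coordinate of an automorphism of $J\times J$. Hence $\tilde Z\cong J\times Z_1\times\dots\times Z_n$, which has torsion-free cohomology.
\end{proof}

\section{Moduli of chains}\label{chains}

We now show that the fixed components have no torsion at primes not dividing $r$. We run the recursion of \cite{GH,GHS} while keeping track of determinants. This strategy is that of \cite{GS}, and a similar reduction for rational motives appears in \cite{HPL}. The idea of detecting torsion in a Grothendieck ring goes back to Ekedahl \cite{E}.

Let $\hat K$ be the Grothendieck group of varieties over $J$, with the class $\LL$ of the affine line inverted, completed with respect to dimension. It is a ring under
$$[Z\xrightarrow{f}J]\cdot[Z'\xrightarrow{f'}J]=[Z\times Z'\xrightarrow{f+f'}J].$$
The stacks below have classes in $\hat K$, defined as in \cite{BD,GHS}.

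By Bittner's theorem \cite[Theorem 5.1]{Bit}, the Grothendieck group of varieties over $J$ is generated by smooth proper $Z\to J$, subject to the blow-up relations. Blowing up commutes with the \'etale base change $Z\mapsto\tilde Z$. So for each field $\F$ there is a continuous additive map
\begin{equation}\label{measure}
\rho_\F:\hat K\to\Z((t^{-1}))
\end{equation}
with $\rho_\F(\LL x)=t^2\rho_\F(x)$, such that $\rho_\F[Z\to J]=P_t^\F(\tilde Z)$ when $Z$ is smooth and projective.

Let $\mathcal R_k\subseteq\hat K$ be the closure of the $\Z[\LL^{\pm1}]$-span of the elementary classes with leading weight between $1$ and $k+1$. It is closed under products.

A \emph{chain} is a sequence of maps of vector bundles $E_k\to\dots\to E_0$. Its type $\nu$ records the ranks $n_i$ and degrees $d_i$. For $\alpha\in\mathbb R^{k+1}$, the slope $\sum(d_i+\alpha_in_i)/\sum n_i$ defines the stack $\mathcal C^\alpha_\nu$ of $\alpha$-semistable chains. We always assume $\alpha_i-\alpha_{i-1}\geq2g-2$, and we map stacks of chains to $J$ by $\bigotimes_i\det E_i$. We use three results on chains.
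\begin{enumerate}
\item[(i)] A Harder--Narasimhan stratum with subquotients of types $\nu_1,\dots,\nu_h$ is an iterated vector bundle stack over $\prod_j\mathcal C^\alpha_{\nu_j}$, by the map taking a chain to its subquotients \cite[Proposition 4.8]{GHS}.
\item[(ii)] As $\alpha$ moves along a bounded segment, $\mathcal C^\alpha_\nu$ changes at finitely many points, each time by adding and removing finitely many Harder--Narasimhan strata with $h\geq2$. If the $n_i$ are positive and not all equal, then $\alpha$ can be moved until $\mathcal C^\alpha_\nu$ is empty \cite[\S\S3, 5]{GH}.
\item[(iii)] Suppose that all $n_i$ are equal and the differences $\alpha_i-\alpha_{i-1}$ are large. Then the stack $\mathcal J_\nu$ of chains with injective maps is the disjoint union of $\mathcal C^\alpha_\nu$ and of Harder--Narasimhan strata with $h\geq2$, whose dimensions tend to $-\infty$ (\cite[\S6, Corollary 6.10]{GHS} and \cite[\S5]{GH}).
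\end{enumerate}

\begin{prop}\label{recursion}
The class of $\mathcal C^\alpha_\nu\to J$ lies in $\mathcal R_k$.
\end{prop}

\begin{proof}
Let $Q_e(E)$ be the scheme of subsheaves of colength $e$ in a bundle $E$ of rank $n$. Suppose that $E$ is filtered with line bundle quotients. Intersecting subsheaves with the filtration divides $Q_e(E)$ into affine bundles over the products $SP^{e_1}\times\dots\times SP^{e_n}$ with $\sum e_j=e$, of ranks depending only on the $e_j$ \cite{Bif}. Over $(D_1,\dots,D_n)$ the subsheaf has determinant $(\det E)(-\sum D_j)$. This works in families. Moreover every family of bundles acquires such a filtration after stratifying its base, as one sees by choosing a flag at the generic point.

Behrend and Dhillon \cite[\S6]{BD} express the class of the stack $Bun_n^{d_0}$ as the limit, for $N\to\infty$, of the classes of $Q_{nN-d_0}(\OO(Nx_0)^{\oplus n})$ divided by powers of $\LL$. Their comparison is made along the forgetful map to $Bun_n^{d_0}$, so it holds over $J$. For large $N$, each of the products above has a factor with $e_j>2g-2$, and this factor is a projective bundle over $J$. Hence $Bun_n^{d_0}$, mapped to $J$ by $(\det)^{\otimes(k+1)}$, has its class in $\mathcal R_k$.

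When all $n_i=n$, the stack $\mathcal J_\nu$ is a tower over $Bun_n^{d_0}$ whose fibres are the schemes $Q_e(E_{i-1})$. If $\Delta_i$ is the divisor of $E_i\subseteq E_{i-1}$, then
$$\bigotimes_i\det E_i=(\det E_0)^{\otimes(k+1)}\Big(-\sum_{i\geq 1}(k+1-i)\Delta_i\Big).$$
The two preceding paragraphs now show that $[\mathcal J_\nu]\in\mathcal R_k$.

We finish by induction on $\sum n_i$. Zero terms at the ends of a chain may be dropped, since $\mathcal R_{k'}\subseteq\mathcal R_k$ for $k'\leq k$. If a zero term separates non-zero terms, then $\mathcal C^\alpha_\nu$ is empty or is a product of two stacks of smaller total rank. So assume that all $n_i>0$. Determinants are multiplicative in exact sequences, so by (i) the class of a Harder--Narasimhan stratum over $J$ is a power of $\LL$ times $\prod_j[\mathcal C^\alpha_{\nu_j}]$. For $h\geq2$ this lies in $\mathcal R_k$ by induction. By (ii), the class of $\mathcal C^\alpha_\nu$ modulo $\mathcal R_k$ is therefore independent of $\alpha$. It is zero by (ii) if the ranks are not all equal, and by (iii) if they are.
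\end{proof}

\begin{cor}\label{notorsion}
Let $F$ be a component of the fixed locus in $M(r,D)$.
\begin{enumerate}
\item $H^*(F)$ has no $p$-torsion for $p\nmid r$.
\item If $r$ is prime and $F$ is not of type $(1,\dots,1)$, then $H^*(F)$ is torsion-free.
\end{enumerate}
The components of the fixed locus in $M(r,d)$ have torsion-free cohomology.
\end{cor}

\begin{proof}
The fixed locus in $M(r,d)$ is a disjoint union of smooth projective moduli spaces $Z$ of stable chains, with all $n_i>0$ and $\alpha_i=i(2g-2)$. The Higgs bundle attached to a chain is $\bigoplus E_i\otimes K^i$. The stack $\mathcal C^\alpha_\nu$ is a neutral $\C^*$-gerbe over $Z$ (see \cite[\S2]{GH} and \cite[\S2]{GHS}). Hence $[Z]=(\LL-1)[\mathcal C^\alpha_\nu]\in\mathcal R_k$.

The determinants of the chain and of the Higgs bundle differ by a translation of $J$. Let $Z_D\subset Z$ be the locus where the latter is $\OO(D)$. Tensoring by line bundles gives $\tilde Z\cong Z_D\times J$, and $F$ is a component of some $Z_D$.

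If $p\nmid r$, Lemma \ref{elementary} shows that $\rho_{\F_p}=\rho_\Q$ on $\mathcal R_k$. So $\tilde Z$ has the same Betti numbers over $\F_p$ and $\Q$, which proves (1). In (2) we have $k+1<r$, so every leading weight is prime to $r$, and the same argument applies to all $p$. For the last statement, use the untwisted map $[Z]\mapsto P_t^\F(Z)$ in place of (\ref{measure}).
\end{proof}

\section{Integral cohomology of the moduli space}\label{moduli}

\subsection{Reduction to the fixed locus}

Frankel's theorem \cite{F} gives (\ref{frankel}) with field coefficients. For the integral statement we use the standard argument by correspondences; see \cite{Br} for the projective case.

\begin{lem}\label{split}
The isomorphism (\ref{frankel}) holds for $h^*=H^*(-;\Z)$ and for $h^*=KU^*$. There is a similar isomorphism for $M(r,d)$.
\end{lem}

\begin{proof}
The function $\mu=\|\Phi\|^2_{L^2}$ is a proper moment map for $U(1)\subset\C^*$. Let $c_1<c_2<\cdots$ be its critical values, and let $F_j$ be the fixed locus at level $c_j$. Let $W_j^+$ and $W_j^-$ consist of the points $x$ for which $\lambda\cdot x$ tends to $F_j$ as $\lambda\to0$ and as $\lambda\to\infty$ respectively. Both are affine bundles over $F_j$. The set $U_j=\bigcup_{i\leq j}W_i^+$ is open, the last of these sets is the whole space, and $W_j^+$ is closed in $U_j$. The holomorphic symplectic form has weight one, so the positive weight space at a fixed point has dimension $\delta$. Thus $W_j^+$ has codimension $d_F$ over a component $F\subseteq F_j$.

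The union $\bigcup_{i\leq j}W_i^-$ is compact and lies in $\{\mu\leq c_j\}\subseteq U_j$. So the closure of $W_j^-$ is a complete subvariety of $U_j$, and $\mu\leq c_{j-1}$ on its boundary. Choose a smooth compactification $W$ of $W_j^-$ on which the inclusion and the projection extend to morphisms $\iota:W\to U_j$ and $\pi:W\to F_j$. We have $\mu\geq c_j$ on $W_j^+$, with equality only on $F_j$. Hence $\iota^{-1}(W_j^+)=F_j$, and $\iota$ is transverse to $W_j^+$.

It follows that $\pi_*\iota^*$ is a left inverse of the Gysin map $h^*(F_j)=h^*(W_j^+)\to h^*(U_j)$. The long exact sequence of $(U_j,U_{j-1})$ therefore breaks into split short exact sequences, and induction on $j$ completes the proof.
\end{proof}

\subsection{Torsion in $M(r,D)$}

\begin{thm}\label{main}
Let $X$ have genus $g\geq2$, let $r\geq2$, and let $D$ be a divisor of degree prime to $r$. For a prime $p$ the following are equivalent.
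\begin{enumerate}
\item $H^*(M(r,D);\Z)$ has $p$-torsion.
\item $KU^*(M(r,D))$ has $p$-torsion.
\item $p$ divides $r$, $r\geq3$, and $(g,r)\neq(2,3)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{size}
Let $r\geq3$ and $1\leq b\leq g-1$. Assume that $b$ is even if $r$ is even, and that $b\not\equiv1\pmod3$ if $r\in\{3,6\}$. Then each of the groups
$$H^{2\delta-b-1}(M(r,D);\Z),\qquad H^{2\delta-b}(M(r,D);\Z),\qquad KU^{b+1}(M(r,D))$$
contains a subgroup isomorphic to $(\Z/r^b)^{N_b}$, where $N_b=\binom{2g}{b+1}-\binom{2g}{b-1}$.
\end{thm}

For the next statement, form the ring $A_{a,b}$ of (\ref{ring}) with $r=3$ and $s=1$. Put $T^j_{a,b}=\Tors A^j_{a,b}$ for $j\leq a+b$, and $T^j_{a,b}=T_{a,b}^{2(a+b)+1-j}$ for $j>a+b$.

\begin{thm}\label{rankthree}
If $r$ is prime, only the components $F_\mm$ contribute torsion to (\ref{frankel}). For $r=3$,
$$\Tors H^n(M(3,D);\Z)\cong\bigoplus_{(a,b)}T_{a,b}^{\,n-16(g-1)+2(a+b)},$$
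where the sum is over $a,b\geq1$ with $a+2b\equiv d\pmod3$, $a+2b<6g-6$ and $2a+b<6g-6$.
\end{thm}

\begin{remark}
Theorem \ref{main} contradicts both sentences of \cite[Theorem 1.1(b)]{GS}. Part (a) of that theorem identifies $KU^*(M(r,D))$ with a twisted $K$-group of the $PGL_r$ Higgs orbifold, and part (c) says that the latter is torsion-free. When $r\geq3$ and $(g,r)\neq(2,3)$, parts (a) and (c) cannot both hold. We do not disprove (a). If it holds, the mirror orbifold carries the same torsion.
\end{remark}

\begin{remark}
For every even $r\geq4$, the total mod 2 Betti number of $M(r,D)$ exceeds the rational one. So over a real curve, the Smith--Thom bound for the real locus of $M(r,D)$ cannot be read off from the rational Poincar\'e polynomial, as it can in the rank two setting of \cite{B1}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{size}]
We look for distinct units $c_1,c_2$ modulo $r$ with $c_1+bc_2\equiv d$. Call $c_2$ admissible if both $c_2$ and $d-bc_2$ are units. Modulo a prime $p\mid r$, this allows $p-1$ residues if $p\mid b$ and $p-2$ residues otherwise. By the parity assumption and the Chinese remainder theorem, an admissible $c_2$ exists, and there are at least two unless $r\in\{3,6\}$ and $3\nmid b$.

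The condition $c_1\equiv c_2$ means $(b+1)c_2\equiv d$. Since $d$ is a unit, this has at most one solution, and it has none if $b+1$ shares a factor with $r$. In the exceptional case our assumption gives $3\mid b+1$. So the required pair always exists.

Represent $c_1,c_2$ in $\{1,\dots,r-1\}$. Take $m_{c_1}=1$, $m_{c_2}=b$, and all other $m_i=0$. Since $b<2g-2$, the conditions (\ref{conditions}) hold. By (\ref{pullback}), $F_\mm\cong Y^{1,b}$ with $s\equiv-c_1/c_2$, and $d_{F_\mm}=\delta-b-1$. Now apply Proposition \ref{explicit} and (\ref{frankel}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankthree}]
The first statement is Corollary \ref{notorsion}(2). For $r=3$ and $\mm=(a,b)$, the conditions (\ref{conditions}) are the three listed. The weights are $1$ and $2\equiv-1$, so $F_\mm\cong Y^{a,b}$ with $s=1$. Apply Proposition \ref{twofactors} and (\ref{frankel}), with $\delta=8(g-1)$.
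\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the cohomology has no $p$-torsion, the Atiyah--Hirzebruch spectral sequence localized at $p$ collapses and has free terms. So (2) implies (1).

We next show that (1) implies (3). By (\ref{frankel}) and Corollary \ref{notorsion}(1), there is no $p$-torsion unless $p\mid r$. For $r=2$ and $r=3$, only the components $F_\mm$ need to be examined. If $r=2$ they have the form $Y^{0,m}$, so they are torsion-free by Proposition \ref{twofactors}.

If $(g,r)=(2,3)$, the only pairs in Theorem \ref{rankthree} are $(1,2)$ and $(2,1)$, and $Y^{2,1}\cong Y^{1,2}$. In genus two, $SP^2\to J$ is the blow-up of a point. The variety $Y^{1,2}$ is its base change along the smooth map $X\times J\to J$, $(x,y)\mapsto aj(x)+3y$. So $Y^{1,2}$ is the blow-up of $X\times J$ along a smooth curve, and its cohomology is torsion-free.

It remains to show that (3) implies (2). For $g\geq3$, take $b=2$ in Theorem \ref{size}.

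Now let $g=2$ and $r\geq4$, and let $p^e$ be the exact power of $p$ dividing $r$. For any $\mm$ satisfying (\ref{conditions}), let $F'_\mm$ be the intermediate cover of $\prod SP^{m_i}$ with group $H/p^eH$. The degree of $F_\mm\to F'_\mm$ is prime to $p$. So the transfer shows that $KU^*(F'_\mm)$, localized at $p$, embeds in the localization of $KU^*(F_\mm)$. By (\ref{frankel}) it is enough to find $p$-torsion in some $KU^*(F'_\mm)$.

We take every $m_i\in\{0,1\}$, so that the inequalities in (\ref{conditions}) hold. We must then choose distinct non-zero weights modulo $r$ whose sum is $d$. There are three cases.

\emph{Case 1: $p$ is odd.} There are $(p-2)r/p\geq2$ residues $c$ modulo $r$ for which $c$ and $d-c$ are both prime to $p$. At most one of them satisfies $2c\equiv d$. Choose another, and use the weights $c$ and $d-c$. Proposition \ref{curves} applies to $F'_\mm\to X\times X$.

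\emph{Case 2: $p=2$ and $e\geq2$.} Use the weights $c\equiv d-2$ and $2$, noting that $c$ is odd. Then $\pi_1(F'_\mm)$ consists of the pairs $(\gamma_1,\gamma_2)$ with $c[\gamma_1]+2[\gamma_2]\in2^eH$. This forces $[\gamma_1]\in2H$. Let $C\to X$ be the cover with group $H/2H$. Then $F'_\mm$ is the cover of $C\times X$ with group $H/2^{e-1}H$ defined by
$$\phi(\gamma_1,\gamma_2)=c\,[\gamma_1]/2+[\gamma_2].$$
Both factors map onto $H/2H$, so Proposition \ref{curves} applies.

\emph{Case 3: $p=2$ and $e=1$.} Here $r\geq6$. Use the weights $1$, $3$ and $5$, together with the even residue $d-9$ if that residue is non-zero. Then $F'_\mm$ is $Y$ or $Y\times X$, where $Y$ is the cover of $X\times X\times X$ with group $H/2H$ defined by the sum map. Proposition \ref{curves} gives $2$-torsion in $KU^*(Y)$, which is a direct summand of $KU^*(Y\times X)$.
\end{proof}

\subsection{The space $M(r,d)$}

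No torsion appears when the determinant is allowed to vary.

\begin{cor}
The groups $H^*(M(r,d);\Z)$ and $KU^*(M(r,d))$ are torsion-free for all coprime $r$ and $d$.
\end{cor}

\begin{proof}
Combine Lemma \ref{split} with the last statement of Corollary \ref{notorsion}.
\end{proof}

This is the fact quoted from \cite{GS} in Baird's work \cite{B2} on the real locus of $M(r,d)$. That application is therefore unaffected.

\begin{thebibliography}{GWZ}

\bibitem[B1]{B1} T. J. Baird, \emph{Symmetric products of a real curve and the moduli space of Higgs bundles}, arXiv:1611.09636.

\bibitem[B2]{B2} T. J. Baird, \emph{Betti numbers of the moduli space of Higgs bundles over a real curve}, arXiv:2512.06527.

\bibitem[BC]{BC} I. Bauer and F. Catanese, \emph{Some new surfaces with $p_g=q=0$}, The Fano Conference, Univ. Torino, 2004, 123--142.

\bibitem[BD]{BD} K. Behrend and A. Dhillon, \emph{On the motivic class of the stack of bundles}, Adv. Math. 212 (2007), 617--644.

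\bibitem[Bif]{Bif} E. Bifet, \emph{Sur les points fixes du sch\'ema $\mathrm{Quot}_{\OO_X^r/X/k}$ sous l'action du tore $\mathbf G^r_{m,k}$}, C. R. Acad. Sci. Paris 309 (1989), 609--612.

\bibitem[Bit]{Bit} F. Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004), 1011--1032.

\bibitem[Br]{Br} P. Brosnan, \emph{On motivic decompositions arising from the method of Bia\l ynicki-Birula}, Invent. Math. 161 (2005), 91--111.

\bibitem[E]{E} T. Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem[F]{F} T. Frankel, \emph{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. 70 (1959), 1--8.

\bibitem[GH]{GH} O. Garc\'ia-Prada and J. Heinloth, \emph{The $y$-genus of the moduli space of $PGL_n$-Higgs bundles on a curve (for degree coprime to $n$)}, Duke Math. J. 162 (2013), 2731--2749.

\bibitem[GHS]{GHS} O. Garc\'ia-Prada, J. Heinloth and A. Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. 16 (2014), 2617--2668.

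\bibitem[G]{G} P. Gothen, \emph{The Betti numbers of the moduli space of stable rank 3 Higgs bundles on a Riemann surface}, Internat. J. Math. 5 (1994), 861--875.

\bibitem[GS]{GS} M. Groechenig and S. Shen, \emph{Complex $K$-theory of moduli spaces of Higgs bundles}, arXiv:2212.10695.

\bibitem[GWZ]{GWZ} M. Groechenig, D. Wyss and P. Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020), 505--596.

\bibitem[HT]{HT} T. Hausel and M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003), 197--229.

\bibitem[H]{H} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem[HPL]{HPL} V. Hoskins and S. Pepin Lehalleur, \emph{Motivic mirror symmetry for Higgs bundles}, preprint, 2022.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962), 319--343.

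\bibitem[Me]{Me} A. Mellit, \emph{Poincar\'e polynomials of moduli spaces of Higgs bundles and character varieties (no punctures)}, Invent. Math. 221 (2020), 301--327.

\bibitem[S]{S} O. Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. 183 (2016), 297--362.

\bibitem[Si]{Si} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

\end{thebibliography}

\end{document}
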